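\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A sharp rainbow version of Lehel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Liu, Martins, Mendon\c{c}a, Moreira, dos Santos and Yan recently showed that two rainbow cycles suffice to partition the vertices of a large properly edge-coloured $K_n$. They asked how few colours the two cycles can be made to share.

We prove that two shared colours suffice, and that the lengths of the cycles can be prescribed to be $k$ and $n-k$ for any $4\leq k\leq n-4$. Neither the number two nor the number four can be lowered. In particular, there is a rainbow cycle of every length from $3$ to $n-4$, which sharpens the bound $n-O(1)$ of Bowtell, Montgomery, M\"uyesser and Pokrovskiy.
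\end{abstract}

\maketitle

\section{Introduction}

Lehel's conjecture, proved by Bessy and Thomass\'e~\cite{BT} in 2010, says that the vertices of a red--blue coloured complete graph can be split between a red cycle and a blue cycle, if degenerate cycles are allowed. Its rainbow counterpart concerns \emph{proper} edge-colourings, in which each colour class is a matching, and \emph{rainbow} subgraphs, in which no colour is repeated. In 2026, Ara\'ujo, Liu, Martins, Mendon\c{c}a, Moreira, dos Santos and Yan~\cite{ALM} proved that, for large $n$, the vertex set of a properly edge-coloured $K_n$ can be partitioned into two rainbow cycles. Their theorem controls neither the lengths of the cycles nor the number of colours that appear on both, and they raised the problem of minimising this number.

We solve this problem and prescribe the lengths at the same time. From now on, every cycle has at least three vertices.

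\begin{theorem}\label{thm:main}
The following hold for every sufficiently large $n$ and every proper edge-colouring of $K_n$.
\begin{enumerate}[(a)]
\item For every $4\leq k\leq n-4$, there is a partition of $V(K_n)$ into rainbow cycles of lengths $k$ and $n-k$ that share at most two colours.
\item Suppose that at least $n$ colours are used, as is always the case for odd $n$. Then for every $3\leq k\leq n-3$ there is such a partition in which the cycles share at most one colour.
\end{enumerate}
\end{theorem}

In each part, the bound on the number of shared colours is best possible for infinitely many $n$. When $n$ is a power of $2$, part (a) fails for $k=3$ even if any number of colours may be shared. The examples are given in Proposition~\ref{prop:sharp}.

The smallest values of $k$ bear on the problem of finding a long rainbow cycle. Akbari, Etesami, Mahini and Mahmoody~\cite{AEMM} showed that every properly edge-coloured $K_n$ has one of length at least $n/2-1$. This was raised to $n-O(n^{3/4})$ by Alon, Pokrovskiy and Sudakov~\cite{APS}, and to $n-O(\sqrt n\log n)$ by Balogh and Molla~\cite{BM}. Recently, Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved, for large $n$, Andersen's conjecture that there is a rainbow path on $n-1$ vertices. They also obtained a rainbow cycle of length $n-O(1)$. Since every triangle is rainbow, Theorem~\ref{thm:main} gives the following.

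\begin{corollary}\label{cor:cycles}
For sufficiently large $n$, every properly edge-coloured $K_n$ has a rainbow cycle of each length from $3$ to $n-4$. If at least $n$ colours are used, it also has one of length $n-3$.
\end{corollary}

The hard case of Theorem~\ref{thm:main} is when nearly $n$ colour classes are nearly perfect matchings. Here we follow the scheme of~\cite{BMMP}: we cover the vertices by paths, join these by a rainbow matching, and use a \emph{router} to turn the result into a rainbow path. We can choose one end $y$ of this path, but we only know that its other end $x$ lies in a set of linear size. Our new ingredient is the \emph{splitter}, a short segment that we plant in the path in advance for each possible $x$. It allows us to cut a few vertices out of the path and close the rest into a cycle, using only the colours of the edges that were cut. The vertices cut out then complete the second cycle.

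Apart from Chernoff's inequality, the proof uses two external results. One is an edge-colouring theorem of Molloy and Reed (Theorem~\ref{thm:MR}). The other is a rainbow matching theorem from the preprint~\cite{BMMP} (Theorem~\ref{thm:matching}), which is derived there from Montgomery's work~\cite{M} on the Ryser--Brualdi--Stein conjecture.

Section~\ref{sec:build} contains the splitter and the router, and Section~\ref{sec:paths} provides rainbow covers by few paths. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cycles}. In Section~\ref{sec:remarks} we show that it is sharp, and we confirm a conjecture from~\cite{ALM} on powers of cycles.

\section{Building the splitter and the router}\label{sec:build}

Throughout, $n$ is sufficiently large, $\varphi$ is a proper edge-colouring of $K_n$, and
\[
\eps=n^{-1/100},\qquad \xi=5\sqrt{\eps}.
\]
Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We write $\varphi(F)$ for the set of colours of a subgraph $F$. Given a set $Z$ of vertices and colours, $F$ \emph{avoids} $Z$ if $Z$ is disjoint from $V(F)\cup\varphi(F)$. A \emph{linear forest} is a union of vertex-disjoint paths, which may be single vertices. A \emph{$\rho$-random} subset contains each element independently with probability $\rho$.

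A non-empty subgraph $G\subseteq K_n$ is \emph{typical} if it has minimum degree at least $(1-\xi)n$ and each of its colour classes covers at least $(1-\xi)n$ vertices. In that case $(1-\xi)n\leq|\varphi(G)|\leq 2n$.

\subsection{Links}

A \emph{link} between distinct vertices $u$ and $v$ is a path $uwv$ in $K_n$. If $|Z|\leq n/10$, then any two vertices have a link whose middle vertex and colours lie outside $Z$, because each element of $Z$ rules out at most two choices of $w$. We use this without further comment.

We also need links inside a random reservoir. Random sets of colours were used in this way in~\cite{APS}, and the next argument is that of~\cite[Lemma 2.1]{ALM}.

\begin{lemma}\label{lem:reservoir}
Let $n^{-1/4}\leq\rho\leq1$. Let $A$ and $R$ be independent $\rho$-random subsets of a vertex set $U$ and a colour set $\Gamma$, respectively. With high probability the following holds for all $u,v$ that have at least $n/2$ links with middle vertex in $U$ and colours in $\Gamma$. For every $Z$ with $|Z|<\rho^3n/12$, there is a link between $u$ and $v$ with middle vertex in $A\setminus Z$ and colours in $R\setminus Z$.
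\end{lemma}

\begin{proof}
A link between $u$ and $v$ shares a colour with at most two others. Hence at least $n/6$ of the given links are pairwise colour-disjoint. These have their middle vertex in $A$ and their colours in $R$ independently, each with probability $\rho^3$. By Chernoff's inequality and a union bound, with high probability at least $\rho^3n/12$ of them do so, for all such $u,v$. Each element of $Z$ rules out at most one.
\end{proof}

We call these \emph{reservoir links}. By the lemma, we can choose any $o(\rho^3n)$ of them in turn without repeating a middle vertex or a colour.

\subsection{The splitter}

Fix a typical graph $G$, distinct vertices $a,b\in V(G)$ and a colour $h\in\varphi(G)$. Let $x,y$ be distinct vertices, and let $Q=v_0v_1\cdots v_{t+1}$ be a rainbow path in $K_n$ that avoids $\{a,b,x,y,h\}$. We call $\varphi(v_1v_t)$ the \emph{closing colour} of $Q$.

We say that $Q$ is a \emph{short $(x,y)$-splitter} if $3\leq t\leq 13$,
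\begin{equation}\label{eq:short}
\varphi(xv_0)=\varphi(v_tv_{t+1}),\qquad \varphi(yv_{t+1})=\varphi(v_0v_1),
\end{equation}
and none of $\varphi(v_1v_t)$, $\varphi(av_1)$, $\varphi(av_t)$ appears on the path $v_1\cdots v_t$.

We say that $Q$ is a \emph{long $(x,y)$-splitter} if $t=9$, $\varphi(v_4v_7)=h$,
\begin{equation}\label{eq:long}
\begin{aligned}
\varphi(xv_0)&=\varphi(v_3v_4),&\qquad \varphi(yv_{10})&=\varphi(v_6v_7),\\
\varphi(av_3)&=\varphi(v_0v_1),& \varphi(bv_6)&=\varphi(v_9v_{10}),
\end{aligned}
\end{equation}
and the closing colour is not $h$ and does not appear on $v_1v_2v_3$, $v_4v_5v_6$ or $v_7v_8v_9$.

The following lemma explains these definitions.

\begin{lemma}\label{lem:split}
Let $L$ be a path from $y$ to $x$ that contains an $(x,y)$-splitter $Q$ and visits $v_0$ before $v_{t+1}$. Let $P$ be a path, possibly empty, with vertex set $V(K_n)\setminus V(L)$, and suppose that $L\cup P$ is rainbow. In each of the following cases, $V(K_n)$ has a partition into rainbow cycles $C_1$ and $C_2$ as described.
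\begin{enumerate}[(i)]
\item If $Q$ is short and $P$ is empty, then $C_2$ has length $t$ and at most one colour is shared.
\item If $Q$ is short and $V(P)=\{a\}$, then $C_2$ has length $t+1$ and at most two colours are shared.
\item If $Q$ is long and $P$ is a path from $a$ to $b$ avoiding $h$ and the closing colour, then $C_2$ has length $|V(P)|+9$ and at most two colours are shared. At most one is shared if also $h\notin\varphi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1$ follow $L$ from $y$ to $v_0$, take the edge $v_0x$, follow $L$ backwards from $x$ to $v_{t+1}$, and return along $v_{t+1}y$. Its vertex set is $V(L)\setminus\{v_1,\dots,v_t\}$.

Suppose that $Q$ is short. By~\eqref{eq:short}, the union of $C_1$ and $v_1\cdots v_t$ is rainbow. Form $C_2$ from this path by adding $v_1v_t$ in case (i), and $av_1$ and $av_t$ in case (ii). Then $C_2$ is rainbow by the definition of a short splitter, and only the colours of the added edges can be shared.

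In case (iii), let
\[
C_2=v_1v_2v_3\,aPb\,v_6v_5v_4\,v_7v_8v_9\,v_1 .
\]
By~\eqref{eq:long}, the edges of $C_1\cup C_2$ other than $v_4v_7$ and $v_1v_9$ carry exactly the colours of $L\cup P$, each once. So $C_1$ is rainbow, only $h$ and $\varphi(v_1v_9)$ can be shared, and $h$ is not shared if $h\notin\varphi(L)$.

It remains to check that these two distinct colours are not repeated within $C_2$. For $h$, this holds because $h\notin\varphi(P\cup Q)$. The closing colour does not appear on $P$, $v_1v_2v_3$, $v_4v_5v_6$ or $v_7v_8v_9$. Since $\varphi$ is proper, it also differs from $\varphi(av_3)=\varphi(v_0v_1)$ and from $\varphi(bv_6)=\varphi(v_9v_{10})$.
\end{proof}

We now show that almost all pairs have splitters, even after many vertices and colours are forbidden. The \emph{kind} of a splitter records whether it is short or long, and the value of $t$.

\begin{lemma}\label{lem:splitter}
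There is an absolute constant $0<\delta\leq1/100$ such that the following holds for each kind of splitter. For all but $O(\xi n^2)$ ordered pairs $(x,y)$ of distinct vertices of $G$, every set $Z$ with $|Z|\leq\delta n$ is avoided by some $(x,y)$-splitter of that kind.
\end{lemma}

\begin{proof}
Write $v*c$ for the neighbour of $v$ in $G$ along the edge of colour $c$, if there is one. For each $c\in\varphi(G)$, the map $v\mapsto v*c$ is injective, and it is undefined for at most $\xi n$ vertices of $G$.

We first choose a random \emph{seed}, which does not depend on $x$ or $y$. For a short splitter, choose $c_1,c_2\in\varphi(G)$ uniformly and independently, and put $c_3=c_2$ and $c_4=c_1$. The seed is \emph{valid} if $c_1\neq c_2$. For a long splitter, choose $v_3,v_4,v_6\in V(G)$ uniformly and independently, and put
\[
v_7=v_4*h,\quad c_1=\varphi(v_3v_4),\quad c_2=\varphi(v_6v_7),\quad c_3=\varphi(av_3),\quad c_4=\varphi(bv_6).
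\]
This seed is \emph{valid} if $v_7$ exists, the vertices $a,b,v_3,v_4,v_6,v_7$ are distinct, and $c_1,\dots,c_4$ are distinct colours of $G$.

The seed is valid with probability $1-O(\xi)$. This is clear in the short case. In the long case, typicality shows that, with probability $1-O(\xi)$, the six vertices exist and are distinct and the four edges lie in $G$. Then $c_1\neq c_3$ and $c_2\neq c_4$, as $\varphi$ is proper. Given $v_4$ and $v_6$, each other equality between the $c_i$ holds for at most one $v_3$.

In the long case, $c_3$ determines $v_3$, and then $c_1$ determines $v_4$. Similarly, $(c_2,c_4)$ determines $v_6$ and $v_7$, and so also $v_4$. Therefore, in both cases and for all colours $c,c'$,
\begin{equation}\label{eq:spread}
\mathbb P\big(\text{the seed is valid and }(c_i,c_{i+2})=(c,c')\big)=O(n^{-2})\qquad(i=1,2).
\end{equation}

Given $x,y\in V(G)$ and a valid seed, put
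\[
v_0=x*c_1,\qquad v_1=v_0*c_3,\qquad v_{t+1}=y*c_2,\qquad v_t=v_{t+1}*c_4 .
\]
These choices satisfy~\eqref{eq:short} or~\eqref{eq:long}, as appropriate. Say that the seed \emph{works} for $(x,y)$ if it is valid, these four vertices exist and are distinct from each other and from any vertices of the seed, and $\varphi(v_1v_t)\neq h$.

Fix a valid seed. Each of $v_t,v_{t+1}$ is an injective function of $y$, undefined for at most $2\xi n$ values, and $v_t\neq v_{t+1}$. The same holds for $v_0,v_1$ as functions of $x$. Hence, for all but $O(\xi n)$ choices of $y$, the seed works for all but $O(\xi n)$ choices of $x$. Averaging over the seed and applying Markov's inequality, we see that for all but $O(\xi n^2)$ pairs $(x,y)$ the seed works with probability at least $1/2$.

Fix such a pair and a set $Z$ with $|Z|\leq\delta n$, and add $a,b,x,y,h$ to $Z$. For a given vertex $z$, at most $|\varphi(G)|$ values of $(c_1,c_3)$ give $v_0=z$, and at most $|\varphi(G)|$ give $v_1=z$. The same applies to $(c_2,c_4)$ and $v_{t+1},v_t$. Together with~\eqref{eq:spread}, this shows that a given element occurs among the colours $c_i$ and the vertices defined from a valid seed with probability $O(1/n)$. If $\delta$ is small enough, some element of $Z$ occurs with probability at most $1/4$. So we can fix a seed that works and for which no element of $Z$ occurs.

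Finally, we add the missing vertices greedily, using new vertices and colours outside $Z$. In the short case, we join $v_1$ to $v_t$ by a path with $t-2$ inner vertices that avoids $\varphi(v_1v_t)$, $\varphi(av_1)$ and $\varphi(av_t)$. In the long case, we add links $v_1v_2v_3$, $v_4v_5v_6$ and $v_7v_8v_9$ that avoid $\varphi(v_1v_9)$.
\end{proof}

\subsection{The router}

Coloured comparators and Hamilton routers are due to Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}, who construct them in digraphs using a theorem of Janzer. We give a direct proof of the undirected version that we need.

A \emph{comparator} has two \emph{entries}, two \emph{exits} and two \emph{states}. Each state is a rainbow linear forest of two paths, each from an entry to an exit. The two states have the same vertex set and the same colour set, but they pair the entries with the exits in opposite ways.

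\begin{lemma}\label{lem:comparator}
Suppose that $K_n$ has a typical subgraph $G$, and let $|Z|\leq n/100$. Then $K_n$ has a comparator on at most $22$ vertices that avoids $Z$.
\end{lemma}

\begin{proof}
A \emph{square} is a labelled rainbow cycle $w^1w^2w^3w^4$ in $G$ that avoids $Z$. Its \emph{type} is $(\sigma,\tau)$, where
\[
\sigma=\big(\varphi(w^1w^2),\varphi(w^3w^4)\big),\qquad \tau=\big(\varphi(w^2w^3),\varphi(w^4w^1)\big).
\]
Deleting $Z$ from $G$ leaves minimum degree at least $0.98n$, so there are at least $n^4/2$ squares.

We claim that, for some $j\in\{2,4\}$, there are $j$ vertex-disjoint squares, the $i$th being the union of two perfect matchings $M_i$ and $M_i'$, such that $\bigcup M_i$ and $\bigcup M_i'$ are rainbow with the same colour set.

A square is determined by its type and one labelled vertex, so it meets at most $16$ squares of its own type. If some type has more than $16$ squares, we take two disjoint ones, with $M_1$ the $\sigma$-edges of the first and $M_2$ the $\tau$-edges of the second. So assume that every type has at most $16$ squares.

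Once $\sigma$ is fixed, a square is determined by one labelled vertex from each $\sigma$-edge. Hence, among the squares with a given $\sigma$, only $O(n)$ contain a given vertex and only $O(n)$ have a given colour in $\tau$. The same holds with $\sigma$ and $\tau$ exchanged.

A \emph{twin} is an ordered pair of vertex-disjoint squares of types $(\sigma,\tau)$ and $(\sigma',\tau)$, where $\sigma$ and $\sigma'$ have no common colour. There are at most $4n^2$ values of $\tau$. By convexity, $\Omega(n^6)$ pairs of squares have the same $\tau$, and by the previous paragraph all but $O(n^5)$ of them are twins. So some $(\sigma,\sigma')$ belongs to $\Omega(n^2)$ twins. In such a twin, either square leaves at most $16$ choices for the other. Thus only $O(n)$ of these twins contain a given vertex or have a given colour in $\tau$.

It follows that there are four disjoint squares of types $(\sigma,\tau)$, $(\sigma',\tau)$, $(\sigma,\tau')$, $(\sigma',\tau')$, where the eight colours involved are distinct. Take $M_1,\dots,M_4$ to be their $\sigma$-, $\tau$-, $\tau'$- and $\sigma'$-edges, respectively. This proves the claim.

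Relabel the $i$th square as $w_i^1w_i^2w_i^3w_i^4$ so that $M_i=\{w_i^1w_i^2,w_i^3w_i^4\}$. All the links below use new vertices and colours outside $Z$. For $i\geq2$, link $w_i^2$ to $w_i^4$. With either $M_i$ or $M_i'$, this link forms a path from $w_i^1$ to $w_i^3$. Then link $w_1^4$ to $w_2^1$, and link $w_i^3$ to $w_{i+1}^1$ for $2\leq i<j$. Adding $\bigcup M_i$ or $\bigcup M_i'$ to these links gives the two states of a comparator with entries $w_1^1,w_1^3$ and exits $w_1^2,w_j^3$.
\end{proof}

A \emph{router of order $\ell\geq2$} consists of $\ell-1$ comparators, together with a link from one exit of the $i$th to one entry of the $(i+1)$st for each $i\leq\ell-2$. Apart from the ends of the links, no two of these pieces share a vertex or a colour. The $\ell$ entries and $\ell$ exits not used by the links are the entries and exits of the router. A \emph{state} of the router is a choice of state for each comparator. Every state is a rainbow linear forest of $\ell$ paths from the entries to the exits, and all states have the same vertices and colours.

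\begin{lemma}\label{lem:router}
Suppose that the exits of a router are joined to its entries by $\ell$ vertex-disjoint paths that meet the router only in their ends. Then these paths and some state of the router together form a single cycle.
\end{lemma}

\begin{proof}
Direct all paths from entries to exits inside the comparators, and from exits to entries outside them. Each state gives a union of disjoint directed cycles, each of which passes through a comparator. Choose a state with the fewest cycles. If the two paths of a comparator lay on different cycles, changing its state would merge these cycles. So each comparator lies on one cycle, and the links force consecutive comparators to lie on the same cycle.
\end{proof}

\section{Covering with few paths}\label{sec:paths}

In this section we find spanning rainbow linear forests with few paths in nearly complete graphs. We use a special case of a theorem of Molloy and Reed; see also~\cite[Section 2]{EGJ1}.

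\begin{theorem}[{\cite[Theorem 2]{MR}}]\label{thm:MR}
Let $\Delta$ be sufficiently large. If a $3$-uniform hypergraph has maximum degree at most $\Delta$, and any two of its edges share at most one vertex, then its edges can be partitioned into at most $\Delta+\Delta^{3/4}$ matchings.
\end{theorem}

Given weights $w$ on the edges of a coloured graph $H$, let $w(v)$, $w(c)$ and $w(H)$ be the total weights of the edges at a vertex $v$, of the edges of colour $c$, and of all edges.

\begin{lemma}\label{lem:nibble}
Let $H$ be a properly edge-coloured graph on $N$ vertices, with $N$ sufficiently large, and let $N\leq D\leq3N$. Suppose that $w\colon E(H)\to[0,3]$ satisfies $w(v)\leq D$ for every vertex $v$ and $w(c)\leq D/2$ for every colour $c$. Then $H$ has a rainbow linear forest with at least $2w(H)/D-N^{0.9}$ edges.
\end{lemma}

\begin{proof}
Let $q=\lceil\sqrt N\rceil$. Independently, give each vertex a uniform label $\lambda(v)\in\{1,\dots,q\}$ and keep each edge $e$ with probability $w(e)/3$. Form a hypergraph $\mathcal H$ on the colours and two copies $v^+,v^-$ of each vertex. It has an edge $\{u^+,v^-,c\}$ for each kept edge $uv$ of colour $c$ with $\lambda(v)=\lambda(u)+1$. Two edges of $\mathcal H$ share at most one vertex. A matching in $\mathcal H$ gives a rainbow linear forest, since the increasing labels rule out cycles.

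Given $\lambda(u)<q$, the degree of $u^+$ is a sum of independent indicators with mean $w(u)/(3q)$. The same holds for $u^-$ given $\lambda(u)>1$. As the colouring is proper, the degree of a colour $c$ is also such a sum, with mean at most $2w(c)/(3q)$. By Chernoff's inequality, there is an outcome in which all these degrees are within $N^{0.3}$ of their means and at most $2\sqrt N$ vertices have label $q$. Then
\[
\Delta(\mathcal H)\leq\frac{D}{3q}+N^{0.3}\qquad\text{and}\qquad e(\mathcal H)\geq\frac{2w(H)}{3q}-O(N^{1.3}).
\]
Since $D/(3q)=\Theta(\sqrt N)$ and $2w(H)/D\leq N$, Theorem~\ref{thm:MR} gives a matching with at least $2w(H)/D-O(N^{7/8})$ edges.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $H$ be a properly edge-coloured graph with $N$ vertices and $M$ colours, with $N$ sufficiently large.
\begin{enumerate}[(i)]
\item Let $0<\theta<1$. Suppose that $H$ has minimum degree at least $(1-\theta^2/3)N$, and that at most $(1-\theta)N$ colours have more than $(1-\theta)N/2$ edges. Then $H$ has a spanning rainbow linear forest with at most $N^{0.9}$ paths.
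\item Suppose that $H$ has minimum degree at least $0.99N$, and that each colour covers at least $0.99N$ vertices. Then $H$ has a spanning rainbow linear forest with at most $\max\{N-M,0\}+N^{0.9}$ paths.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct weights for Lemma~\ref{lem:nibble} using the following fact. If a vector $g$ and a square matrix $T$ are non-negative, and the row sums of $T$ are at most $\beta<1$, then $f=\sum_{i\geq0}T^ig$ is a non-negative solution of $f=g+Tf$ with $\max f\leq\max g/(1-\beta)$. We write $u\nsim v$ if $uv\notin E(H)$, including when $u=v$, and $c\nsim v$ if the colour $c$ does not appear at $v$.

For (i), put $\mu=\theta^2/3$. Let $w_0(e)=1-\theta$ if the colour of $e$ has more than $(1-\theta)N/2$ edges, and let $w_0(e)=1$ otherwise. Then $w_0(c)\leq(1-\theta)N/2$ for each colour, and $0\leq N-w_0(v)\leq(\mu+\theta-\theta^2)N$ for each vertex. The system
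\[
d(v)f(v)=N-w_0(v)+\sum_{u\nsim v}f(u)\qquad(v\in V(H))
\]
has the form above with $\beta=\mu/(1-\mu)$. So it has a solution with
\[
0\leq f\leq\frac{\mu+\theta-\theta^2}{1-2\mu}\leq\theta .
\]
Put $w(uv)=w_0(uv)+f(u)+f(v)$ and $S=\sum_vf(v)\leq\theta N$. Then $w(v)=N+S$ for each vertex, and $w(c)\leq(1-\theta)N/2+S\leq(N+S)/2$ for each colour. Apply Lemma~\ref{lem:nibble} with $D=N+S$, noting that $2w(H)/D=N$.

For (ii), let $d(c)$ be the number of vertices covered by $c$. We have $M\leq N/0.99$, so each vertex misses at most $0.03N$ colours. Consider the system, with one unknown for each vertex and each colour,
\begin{align*}
d(v)f(v)&=N-d(v)+\sum_{u\nsim v}f(u)+\sum_{c\nsim v}f(c),\\
d(c)f(c)&=N-d(c)+2\sum_{u:\,c\nsim u}f(u).
\end{align*}
Here we may take $\beta=4/99$, and $\max g\leq1/99$, so there is a solution with $0\leq f\leq1/95$. Give an edge $uv$ of colour $c$ the weight $1+f(u)+f(v)+f(c)$. With $S=\sum_vf(v)$ and $S'=\sum_cf(c)$, all vertices $v$ and colours $c$ satisfy
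\[
w(v)=N+S+S'=:D_1\qquad\text{and}\qquad 2w(c)=N+2S=:D_2 .
\]
Thus $2w(H)=ND_1=MD_2$. Apply Lemma~\ref{lem:nibble} with $D=\max\{D_1,D_2\}$, noting that $2w(H)/D=\min\{N,M\}$.
\end{proof}

\section{Covering with two cycles of given lengths}\label{sec:cycles}

We now prove Theorem~\ref{thm:main}. Call a colour \emph{large} if it has more than $(1-\eps)n/2$ edges. We distinguish two cases according to the number of large colours. This distinction comes from Montgomery, Pokrovskiy and Sudakov~\cite{MPS}, who found rainbow Hamilton cycles when few colours are large.

\subsection{Few large colours}

Here no colour needs to be shared. We use the chain of triangles from the absorber of~\cite{ALM}.

\begin{lemma}\label{lem:few}
If at most $(1-\eps)n$ colours are large and $3\leq k\leq n/2$, then $V(K_n)$ has a partition into cycles of lengths $k$ and $n-k$ whose union is rainbow.
\end{lemma}

\begin{proof}
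Let $\rho=\eps^2/1000$. Fix $A=\{a_1,\dots,a_j\}$ and $R$ as in Lemma~\ref{lem:reservoir}, with $U=V(K_n)$ and $\Gamma=\varphi(K_n)$. By Chernoff's inequality, we may assume that $j\leq2\rho n$ and that each vertex sees at most $2\rho n$ colours of $R$.

Choose distinct $u_0,\dots,u_j\notin A$ in turn, so that the $3j$ edges $u_{i-1}u_i$, $u_{i-1}a_i$, $a_iu_i$ have distinct colours outside $R$. This is possible because each $u_i$ is joined to at most three vertices chosen before it, so only $O(\rho n)$ choices are excluded.

Obtain $H$ from $K_n$ by deleting the vertices $a_i$ and $u_i$, these $3j$ colours, and the colours of $R$. Then $H$ has $N\geq(1-5\rho)n$ vertices and minimum degree at least $(1-10\rho)N$. Since $(1-\eps)n\leq(1-\eps/2)N$, Lemma~\ref{lem:forest}(i) applies with $\theta=\eps/2$. It gives a spanning rainbow linear forest of $H$ with at most $n^{0.9}=o(\rho^3n)$ paths.

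Join these into one path with reservoir links. Cut off its first $k-1$ vertices, and close them into a cycle of length $k$ with another reservoir link. Two more reservoir links join the rest of the path and $u_0\cdots u_j$ into a second cycle. Finally, insert each unused $a_i$ between $u_{i-1}$ and $u_i$.
\end{proof}

\subsection{Many large colours}

Let $s=\min\{n,|\varphi(K_n)|\}$, so that $s\in\{n-1,n\}$. We first pass to a typical subgraph, as is also done in~\cite{BMMP}, and make up for the lost colours with a small forest.

\begin{lemma}\label{lem:clean}
Suppose that more than $(1-\eps)n$ colours are large. Then $K_n$ has a typical subgraph $G$ and a rainbow linear forest $F_0$ on $O(\xi n)$ vertices such that $V(G)\cup V(F_0)=V(K_n)$ and $|\varphi(G)\cup\varphi(F_0)|\geq s$.
\end{lemma}

\begin{proof}
Let $m\leq2n$ be the number of large colours. Each of them misses fewer than $\eps n$ vertices, so at most $2\sqrt\eps n$ vertices miss more than $\sqrt\eps n$ large colours. Delete these vertices and all colours that are not large. The resulting graph $G$ is typical and has $m$ colours.

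We use a well-known fact (see~\cite{LT} for stronger results): a properly coloured graph with minimum degree at least $d$ and at least $16d$ vertices has a rainbow matching with $d$ edges. To prove it, suppose first that some vertex has degree at least $3d$, or some colour has at least $2d$ edges. Delete it, find $d-1$ edges by induction, and add an edge at that vertex or of that colour. Otherwise, each edge shares a vertex or a colour with fewer than $8d$ edges. There are at least $8d^2$ edges, so any maximal rainbow matching is large enough.

If $m\geq s$, start with the empty forest. Otherwise, put $d=n-1-m<\eps n$. The edges whose colours are not large form a graph of minimum degree at least $d$, so they contain a rainbow matching with $d$ edges. Together with $G$, it has $n-1$ colours. If $s=n$, add any edge of a further colour; a matching plus one edge is a linear forest. To obtain $F_0$, add the uncovered vertices outside $G$ as one-vertex paths.
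\end{proof}

The next theorem is part BPW of~\cite[Theorem 2.1]{BMMP}, applied to the digraph in which each edge of $G$ is directed both ways.

\begin{theorem}[\cite{BMMP}]\label{thm:matching}
Fix $0<p\leq1/2$ and let $\eta=n^{-1/1000}$. Let $G\subseteq K_n$ have minimum degree at least $(1-\eta)n$, and let each colour of $G$ cover at least $(1-\eta)n$ vertices. Let $X,Y$ be disjoint $p$-random subsets of $V(G)$, and let $\Phi$ be an independent $p$-random subset of $\varphi(G)$. With high probability the following holds for all disjoint $X',Y'\subseteq V(G)$ and all $\Phi'\subseteq\varphi(G)$. If
\[
|X\triangle X'|,\ |Y\triangle Y'|,\ |\Phi\triangle\Phi'|\leq\eta n\qquad\text{and}\qquad|X'|=|Y'|+1\leq|\Phi'|,
\]
then $G$ has a rainbow matching between $X'$ and $Y'$, with colours in $\Phi'$, that covers $Y'$.
\end{theorem}

Here each vertex independently goes to $X$, to $Y$ or to neither, with probabilities $p$, $p$ and $1-2p$. We can now put the pieces together.

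\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, assume that $k\leq n/2$. It suffices to prove (a) when $s=n-1$ and (b) when $s=n$. By Lemma~\ref{lem:few}, we may assume that more than $(1-\eps)n$ colours are large. Take $G$ and $F_0$ from Lemma~\ref{lem:clean}. Every graph $F$ with $F_0\subseteq F\subseteq K_n$ then satisfies
\begin{equation}\label{eq:count}
|\varphi(G)\setminus\varphi(F)|\geq s-e(F).
\end{equation}

Fix distinct $a,b\in V(G)\setminus V(F_0)$ and $h\in\varphi(G)\setminus\varphi(F_0)$. We will construct paths $L$ and $P$ for Lemma~\ref{lem:split}. The table gives the kind of splitter, the order of $P$ and the set $W$ of ends of $P$.
\[
\begin{array}{l|l|c|c}
&\text{splitter}&|V(P)|&W\\ \hline
3\leq k\leq13,\ s=n&\text{short},\ t=k&0&\emptyset\\
4\leq k\leq13,\ s=n-1&\text{short},\ t=k-1&1&\{a\}\\
k\geq14&\text{long}&k-9&\{a,b\}
\end{array}
\]

\medskip\noindent\emph{Step 1: choosing the ends.}
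Call $(x,y)$ \emph{good} if it has the property in Lemma~\ref{lem:splitter} for our kind of splitter. By averaging, there is $y\in V(G)\setminus(V(F_0)\cup\{a,b\})$ such that $(x,y)$ is good for all but $O(\xi n)$ vertices $x$. Put $B=V(F_0)\cup\{a,b,y\}$.

Let $p>0$ be a small absolute constant. As $\xi\leq\eta$, we can fix $X,Y,\Phi$ satisfying the conclusion of Theorem~\ref{thm:matching}. By Chernoff's inequality, we may assume that each has size $pn\pm O(\xi n)$, and that
\begin{equation}\label{eq:attach}
\text{each vertex of $G$ sends at least $p^2n/2$ edges with colours in $\Phi$ to $Y$.}
\end{equation}
Choose $X'\subseteq X\setminus B$ and $Y_0\subseteq Y\setminus B$ such that $(x,y)$ is good for all $x\in X'$, and
\[
\ell:=|X'|=|Y_0|+1=pn\pm O(\xi n).
\]

\medskip\noindent\emph{Step 2: planting the splitters and the router.}
Let $Z_0=X\cup Y\cup\Phi\cup B\cup\varphi(F_0)\cup\{h\}$. We choose the following objects one at a time. Apart from the ends of links, each avoids $Z_0$ and all vertices and colours used before it.
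\begin{enumerate}[(1)]
\item An $(x,y)$-splitter $Q_x$ for each $x\in X'$.
\item One edge of colour $c$ for each $c\in\varphi(G)\setminus Z_0$ that is the closing colour of some $Q_x$ and does not appear on any of these splitters.
\item The comparators and links of a router of order $\ell$.
\item Links that join $y$, the paths of $F_0$, the edges from (2) and the splitters into one path $L_0$ from $y$ to an entry of the router. Starting from $y$, this path enters each splitter at its vertex $v_0$.
\item Links that pair the other $\ell-1$ entries with the vertices of $Y_0$, and the $\ell$ exits with the vertices of $X'$.
\end{enumerate}
At each point there are $O(pn)$ forbidden elements, which is fewer than $\delta n$ if $p$ is small. So all these choices are possible, by Lemmas~\ref{lem:splitter} and~\ref{lem:comparator} and the typicality of $G$.

Let $F$ be the union of $F_0$ and these objects, with the router in any state. Then $F$ is a rainbow linear forest of $\ell$ paths from $Y_0\cup\{y\}$ to $X'$. It avoids $a$, $b$, $h$ and $\Phi\setminus\varphi(F_0)$.

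\medskip\noindent\emph{Step 3: covering the other vertices.}
Put
\[
U=V(K_n)\setminus(V(F)\cup W)\subseteq V(G),\qquad \Gamma=\varphi(G)\setminus(\varphi(F)\cup\Phi\cup\{h\}).
\]
By item (2) of Step 2, $\Gamma$ contains no closing colour of a splitter $Q_x$. Since $|V(F)|=e(F)+\ell$, inequality~\eqref{eq:count} gives
\[
|U|-|\Gamma|\leq\big(n-e(F)-\ell\big)-\big(s-e(F)-|\Phi|-1\big)\leq O(\xi n).
\]
The sets $U$ and $\Gamma$ omit only $O(pn)$ vertices and colours of $G$. Hence any two vertices of $G$ have at least $n/2$ links with middle vertex in $U$ and colours in $\Gamma$.

Let $\rho=n^{-1/800}$, so that $\xi=o(\rho^3)$ and $\rho=o(\eta)$. Fix $A\subseteq U$ and $R\subseteq\Gamma$ as in Lemma~\ref{lem:reservoir}, with sizes within $n^{2/3}$ of $\rho|U|$ and $\rho|\Gamma|$. Let $H$ be the subgraph of $G$ with vertices $U\setminus A$ and colours $\Gamma\setminus R$. For small $p$, it has more than $0.9n$ vertices and satisfies the hypotheses of Lemma~\ref{lem:forest}(ii), with $N-M\leq O(\xi n)$. So $H$ has a spanning rainbow linear forest with $O(\xi n)$ paths. Join these into one path $L_1$ with reservoir links.

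If $k\geq14$, cut the first $k-13$ vertices off $L_1$, and join the ends of this segment to $a$ and $b$ with two more reservoir links. This gives a path $P$ from $a$ to $b$ on $k-9$ vertices. Its colours lie in $\Gamma$, so it avoids $h$ and all the closing colours. If $k\leq13$, let $P$ be the edgeless path with vertex set $W$.

What remains of $L_1$ and the unused vertices of $A$ form $O(\rho n)$ paths. By~\eqref{eq:attach}, we can greedily join one end of each by an edge to its own vertex of $Y_0$, using distinct colours from $\Phi\setminus(\varphi(F_0)\cup\{h\})$. This extends $F$ to a forest $F'$ of $\ell$ paths from $Y'\cup\{y\}$ to $X'$, where $Y'\subseteq V(G)$, $|Y'|=\ell-1$ and $|Y\triangle Y'|=O(\rho n)$. The linear forest $F'\cup P$ is rainbow, spans $K_n$ and avoids $h$.

\medskip\noindent\emph{Step 4: matching and splitting.}
Let $\Phi^*=\varphi(G)\setminus\varphi(F'\cup P)$. If $s=n$ and $k\geq14$, remove $h$ from $\Phi^*$. We claim that $|\Phi^*|\geq\ell$. If $P$ is empty, then $s=n$ and $e(F'\cup P)=n-\ell$, so this follows from~\eqref{eq:count}. Otherwise $e(F'\cup P)=n-\ell-1$. Then~\eqref{eq:count} gives $\ell$ unused colours if $s=n-1$, and $\ell+1$ if $s=n$, which proves the claim.

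We also have $|\Phi\setminus\Phi^*|=O(\rho n)$. By adding colours of $\Phi^*$ to $\Phi\cap\Phi^*$ if necessary, we get $\Phi'\subseteq\Phi^*$ with $|\Phi'|\geq\ell$ and $|\Phi\triangle\Phi'|=O(\rho n)$. Theorem~\ref{thm:matching} now gives a rainbow matching, with colours in $\Phi'$, that pairs $Y'$ with $X'\setminus\{x\}$ for some $x\in X'$.

Add this matching and the edge $xy$ to $F'$. The edges outside the router form $\ell$ disjoint paths from its exits to its entries. By Lemma~\ref{lem:router}, some state of the router turns them into a single cycle on $V(K_n)\setminus V(P)$. Delete $xy$ to obtain a path $L$ from $y$ to $x$.

Changing the state of the router does not change its colours, so $L\cup P$ is rainbow. The path $L$ begins with $L_0$, so it contains $Q_x$ in the required direction. If $s=n$ and $k\geq14$, then $h\notin\varphi(L)$. Applying Lemma~\ref{lem:split} to $L$, $P$ and $Q_x$ gives rainbow cycles of lengths $n-k$ and $k$ that partition $V(K_n)$. They share at most two colours, and at most one if $s=n$.
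\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The sharpness of Theorem~\ref{thm:main} follows from the colouring and the summation argument of Maamoun and Meyniel~\cite{MM}.

\begin{proposition}\label{prop:sharp}
Let $d\geq4$, let $V(K_n)\subseteq\mathbb F_2^d$, and give each edge $uv$ the colour $u+v$.
\begin{enumerate}[(i)]
\item If $n=2^d$, there is no rainbow cycle of length $n-3$ or $n-2$, and any two rainbow cycles that partition the vertices share at least two colours.
\item If $n=2^d-3$, any two rainbow cycles that partition the vertices share a colour.
\end{enumerate}
\end{proposition}

\begin{proof}
The colouring is proper. The colours along any cycle sum to zero, and so do all the non-zero vectors. Hence the non-zero vectors missing from a rainbow union of disjoint cycles sum to zero, and their number cannot be one or two. This proves (ii) and the first part of (i).

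For $n=2^d$ there are only $n-1$ colours, so two cycles as in (i) share some colour $c$. If they shared no other, every colour would appear, and the colours of their $n$ edges would sum to $c\neq0$.
\end{proof}

Thus $n-4$ cannot be increased in Corollary~\ref{cor:cycles}. This does not determine the length of a \emph{longest} rainbow cycle, since length $n-1$ is not excluded in (i), and we do not reach the lower bound $n-2$ conjectured in~\cite{AEMM}. We also do not know whether the theorem of~\cite{ALM} holds for every $n$ when degenerate cycles are allowed.

Finally, it is conjectured in~\cite{ALM} that, for fixed $r\geq2$, a bounded number of rainbow $r$-th powers of cycles suffice to partition $V(K_n)$. We point out that this follows quickly, with the optimal number, from a theorem of Ehard, Glock and Joos~\cite[Theorem 1.3]{EGJ2}. For fixed $\gamma>0$ and $\Delta$, and large $N$, their theorem implies the following. If $H$ has $N$ vertices and maximum degree at most $\Delta$, then every properly edge-coloured $K_N$ with at most $(1-\gamma)\binom N2/e(H)$ edges of each colour contains a rainbow copy of $H$.

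\begin{proposition}
For fixed $r\geq2$ and sufficiently large $n$, the vertices of every properly edge-coloured $K_n$ can be partitioned into $r+1$ rainbow $r$-th powers of cycles. For even $n$, the number $r+1$ cannot be lowered.
\end{proposition}

\begin{proof}
Assign the vertices to $r+1$ parts uniformly and independently. By Chernoff's inequality, with high probability each part has $N=(1+o(1))n/(r+1)$ vertices and contains at most
\[
(1+o(1))\frac{n}{2(r+1)^2}=\Big(\frac r{r+1}+o(1)\Big)\frac{\binom N2}{rN}
\]
edges of each colour. The $r$-th power of a cycle on $N>2r$ vertices has $rN$ edges, so the theorem above applies in each part. For even $n$, take a proper colouring with $n-1$ colours. Each rainbow $r$-th power of a cycle then has fewer than $n/r$ vertices.
\end{proof}

\end{document}
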